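\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of the quasistatic limit of viscous dynamic evolutions in finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scilla and Solombrino proved that, as inertia and viscosity vanish, the solutions of a damped second order system with a nonconvex time-dependent energy converge along a subsequence to a Balanced Viscosity solution, whose jumps are finite chains of heteroclinic orbits. We give a short, self-contained proof. When they are parametrized by time plus dissipated energy, the trajectories are equicontinuous in phase space, and both the limit evolution and its jump transitions can be read from one continuous limit curve. No second derivatives of the energy are needed. We also correct a convention of the original statement at the final time.
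\end{abstract}

\section{Introduction}

We consider the behavior as $\epsilon\to0$ of the solutions of
\begin{equation}\label{main}
\epsilon^2A\ddot u_\epsilon(t)+\epsilon B\dot u_\epsilon(t)+\nabla F_t(u_\epsilon(t))=0,\qquad t\in[0,T],
\end{equation}
in a Euclidean space $X$. The matrices $A$ and $B$ are symmetric and positive definite, and the energy $F_t=F(t,\cdot)$ need not be convex. This is a damped mechanical system observed on the slow time scale of its loading. The formal limit $\nabla F_t(u(t))=0$ does not say where the system goes when the branch of equilibria that it follows disappears. One passes to the limit in \eqref{main} to recover this information.

Scilla and Solombrino \cite[Theorem 5.10]{SS} proved that, if the critical points of each $F_t$ are isolated and the other conditions of Section~\ref{sec:ass} hold, a subsequence of $(u_\epsilon)$ converges pointwise to a regulated curve $u$ whose one-sided limits are critical points, and
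\begin{equation}\label{introbal}
F_{t_2}(u_+(t_2))+\sum_{r\in J\cap[t_1,t_2]}c_r(u_-(r),u_+(r))=F_{t_1}(u_-(t_1))+\int_{t_1}^{t_2}\partial_rF_r(u(r))\dd r .
\end{equation}
Here $J$ is the jump set of $u$, and the cost $c_r$ is defined by the minimum problem \eqref{cost} below. Such a curve is called a \emph{Balanced Viscosity solution}. They also proved \cite[Theorem 5.13]{SS} that two critical points whose cost equals their energy gap are joined by finitely many heteroclinic solutions of $A\ddot v+B\dot v+\nabla F_t(v)=0$. Both theorems assume in addition a continuous Hessian. Our purpose is to give a simpler proof of both.

\medskip\noindent
{\bf Results in the literature.}
Under transversality conditions on the degenerate critical points, the limit was determined by Zanini \cite{Za} for gradient flows and by Agostiniani \cite{Ag} for \eqref{main}. Agostiniani and Rossi \cite{AR} treated gradient flows with isolated critical points by a variational method, which was carried over to time-discrete schemes in \cite{SS18} and to \eqref{main} in \cite{SS}. Non-isolated critical points are allowed by Agostiniani, Rossi and Savar\'e \cite{ARS}, for gradient flows in Hilbert spaces, and by Almi, Fornasier, Klemenc and Scagliotti \cite{AFKS}, for a scheme in metric spaces that alternates loading and relaxation. These two works concern dynamics without inertia. Inertia combined with rate-independent dissipation is studied in \cite{RSS}.

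To our knowledge, the proof in \cite{SS} is the only one available for \eqref{introbal}. It first bounds $\nabla F_t(u_\epsilon)$ and $\ddot u_\epsilon$ separately in $L^2$, by an integration by parts involving the Hessian. Pointwise convergence and the existence of one-sided limits are then derived from a lower bound on $\int\|\nabla F_t(u_\epsilon)\|\|\dot u_\epsilon\|$. The cost is identified through a recursive choice of entrance and exit times near the critical points. A second recursion, on minimizing sequences, produces the heteroclinic orbits.

\medskip\noindent
{\bf Description of the proof.}
We replace these four steps by one change of parameter. We follow the state $(u_\epsilon,\epsilon\dot u_\epsilon)$ as a function of
\[
\lambda=t+\epsilon\int_0^t\langle B\dot u_\epsilon,\dot u_\epsilon\rangle\dd r .
\]
The resulting curves are equicontinuous, because a sphere containing no equilibrium cannot be crossed without dissipation (Lemma~\ref{lem:equi}). A subsequence therefore converges to a continuous curve $Z$. The limit $u$ is the first component of $Z$ composed with a monotone function, so it is regulated. Each jump of $u$ corresponds to an interval on which the energy of $Z$ decreases with slope $-1$. On that interval $Z$ is injective, so it meets the equilibria finitely many times, and between them it runs along heteroclinic orbits. Cutting off the tails of these orbits gives a minimizing sequence for the cost.

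We allow a small forcing term throughout. The second theorem of \cite{SS} is then a special case of the description of the jumps. No assumption on the Hessian is used, and the only general tools are Gronwall's lemma and the theorems of Peano, Arzel\`a--Ascoli and Helly.

Several ingredients have earlier sources. Resolving jumps by a change of parameter is due, for rate-independent systems, to Efendiev and Mielke \cite{EM}; see also \cite{MRS}. There the parameter controls the length of the curve, which is not the case here. Parametrizing flow lines by their energy is a familiar way of obtaining broken flow lines in Morse theory; see \cite[Section 8]{AM} for the related compactness theorem for gradient-like fields. Lemma~\ref{lem:equi} combines the crossing idea of \cite{AR,SS} with the argument behind LaSalle's invariance principle (see \cite{HJ}). The completion of the square in \eqref{square}, and a gluing construction like that of Lemma~\ref{lem:cut}, appear in \cite{SS}. Finally, the short proof that no energy is lost outside the jumps (Proposition~\ref{prop:atomic}) is not new: it follows the right-derivative argument of \cite{SS18,SS}, for a result that goes back to \cite{AR}.

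One point of the original statement needs a correction. In \cite{SS} the symbol $u_+(T)$ stands for $u(T)$. With that convention both the criticality of $u_+(T)$ and the balance at $t_2=T$ can fail, since a jump may be unfinished at time $T$. We freeze the energy after $T$ and take $u_+(T)$ to be the actual right limit. Every assertion that does not involve $u_+(T)$ is unchanged.

\medskip\noindent
{\bf Plan of the paper.}
Section~\ref{sec:not} lists the assumptions and Section~\ref{sec:pre} gives the energy estimate. The limit curve is constructed in Section~\ref{sec:comp}. Section~\ref{sec:bal} contains the main result, Theorem~\ref{thm:main}, and the characterization of optimal jumps, Theorem~\ref{thm:jump}. The Appendix deals with the convention $u_+(T)=u(T)$ and is not used elsewhere.

\section{Notation and assumptions}\label{sec:not}

The space $X$ is Euclidean, of finite dimension, and $T>0$. For a symmetric positive definite matrix $Q$ we write $\|x\|_Q^2:=\langle Qx,x\rangle$. The set of critical points of $F_t$ is $\cC(t):=\{x\in X:\nabla F_t(x)=0\}$. A function $f$ on $[0,\infty)$ is \emph{regulated} if its one-sided limits $f_-(t)$ and $f_+(t)$ exist everywhere, with $f_-(0):=f(0)$. Limits at infinity are written $f(\pm\infty)$.

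\subsection{Assumptions on the energy}\label{sec:ass}

We keep the labels of \cite{SS}. The following conditions are assumed throughout.
\begin{description}
\item[(F0)] $F\in C^1([0,T]\times X)$.
\item[(F1)] $\sup_{t\in[0,T]}|F_t(x)|\to\infty$ as $\|x\|\to\infty$.
\item[(F2)] $|\partial_tF|\le C_1F+C_2$ for some constants $C_1,C_2>0$.
\item[(F5)] For each $t$, every point of $\cC(t)$ is isolated in $\cC(t)$.
\end{description}
Two more conditions enter only through Proposition~\ref{prop:atomic}.
\begin{description}
\item[(F6)] $\displaystyle\liminf_{x\to a}\frac{F_t(x)-F_t(a)}{\|\nabla F_t(x)\|}\ge0$ whenever $t\in[0,T]$ and $a\in\cC(t)$.
\item[(F3')] $\nabla F_t(x)$ is Lipschitz in $t$, locally uniformly in $x$.
\end{description}
Condition (F4) of \cite{SS}, the continuity of the Hessian, is not assumed.

After adding $C_2/C_1$ to $F$ we may suppose that $F\ge0$ and $|\partial_tF|\le C_1F$. Then $F_r\le e^{C_1T}F_t$ for all $r,t\in[0,T]$, and (F1) gives
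\begin{equation}\label{coercive}
\inf_tF_t(x)\to\infty\quad\text{as }\|x\|\to\infty .
\end{equation}
For $t>T$ we set $F_t:=F_T$, so that $\partial_tF_t=0$ there.

\section{Preliminary results}\label{sec:pre}

We work in the fast time $s=t/\epsilon$. The \emph{frozen equation} at time $t$ is
\begin{equation}\label{frozen}
\cR_t[v]:=A\ddot v+B\dot v+\nabla F_t(v)=0 .
\end{equation}
If $v$ solves it on an interval, we call $w=(v,\dot v)$ an \emph{orbit}. The set of equilibria and the total energy are
\[
E_t:=\cC(t)\times\{0\},\qquad H_t(x,p):=F_t(x)+\tfrac12\|p\|_A^2 .
\]
By (F0) and (F5), $E_t$ has finitely many points in each bounded set. If an orbit $w$ has a limit at $+\infty$ or at $-\infty$, this limit belongs to $E_t$. Indeed, by \eqref{frozen} the derivative $\dot w$ then has a limit too, which can only be zero.

\begin{defn}\label{def:approx}
An \emph{approximating sequence} consists of positive numbers $\epsilon_k\to0$ and curves $v_k\in W^{2,2}_{\rm loc}([0,\infty);X)$ such that $(v_k(0),\dot v_k(0))$ is bounded and
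\begin{equation}\label{forced}
g_k(s):=A\ddot v_k(s)+B\dot v_k(s)+\nabla F_{\epsilon_ks}(v_k(s))
\end{equation}
tends to $0$ in $L^2(0,\infty;X)$. We write
\[
z_k:=(v_k,\dot v_k),\qquad u_k(t):=v_k(t/\epsilon_k),\qquad D_k(s):=\int_0^s\|\dot v_k\|_B^2 .
\]
\end{defn}

Thus $g_k=0$ means that $u_k$ solves \eqref{main} with $\epsilon=\epsilon_k$. We fix an approximating sequence. Testing \eqref{forced} with $\dot v_k$ gives
\begin{equation}\label{energy}
H_{\epsilon_ks}(z_k(s))+D_k(s)=H_0(z_k(0))+\int_0^{\epsilon_ks}\partial_rF_r(u_k(r))\dd r+\int_0^s\langle g_k,\dot v_k\rangle .
\end{equation}

\begin{lem}[A priori bounds]\label{lem:bounds}
There is a constant $C$ such that, for all $k$ and all $s,s'\ge0$,
\[
\|z_k(s)\|+D_k(s)\le C,\qquad \|z_k(s')-z_k(s)\|\le C|s'-s|^{1/2}.
\]
\end{lem}

\begin{proof}
Let $e_k(t):=H_t(z_k(t/\epsilon_k))+\frac12D_k(t/\epsilon_k)$. Since $\langle g_k,\dot v_k\rangle\le\frac12\|g_k\|_{B^{-1}}^2+\frac12\|\dot v_k\|_B^2$, identity \eqref{energy} yields
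\[
e_k(t)\le C+C_1\int_0^{\min\{t,T\}}e_k(r)\dd r .
\]
Gronwall's lemma and \eqref{coercive} give the first bound. Then $\|\dot z_k\|\le C(1+\|g_k\|)$ by \eqref{forced}, which gives the second bound for $|s'-s|\le1$. For $|s'-s|>1$ it follows from the first.
\end{proof}

The same estimate excludes blow-up for \eqref{main}. By Peano's theorem, every solution on $[0,T]$ can therefore be continued to $[0,\infty)$. We always suppose that such a continuation has been chosen.

\begin{lem}\label{lem:frozen}
Let $\sigma_k\ge0$ and $\epsilon_k\sigma_k\to t<\infty$. A subsequence of $z_k(\sigma_k+\cdot)$ converges to an orbit of \eqref{frozen}, locally uniformly on $[0,\infty)$. If $\sigma_k\to\infty$, the same holds on $\R$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:bounds} and the Arzel\`a--Ascoli theorem. Then pass to the limit in the integrated form of \eqref{forced}, using $g_k\to0$ in $L^2$ and the continuity of $(t,x)\mapsto\nabla F_t(x)$.
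\end{proof}

\section{Compactness}\label{sec:comp}

The function $\lambda_k(s):=\epsilon_ks+D_k(s)$ is an increasing homeomorphism of $[0,\infty)$. We use it as a new parameter, and define $\tau_k$ and $Z_k$ on $[0,\infty)$ by
\begin{equation}\label{param}
\tau_k(\lambda_k(s))=\epsilon_ks,\qquad Z_k(\lambda_k(s))=z_k(s).
\end{equation}
The functions $\tau_k$ are nondecreasing and $1$-Lipschitz, with $\tau_k(0)=0$. The curves $Z_k$ are continuous and uniformly bounded.

\begin{lem}\label{lem:equi}
The curves $Z_k$ are equicontinuous on every bounded interval.
\end{lem}

\begin{proof}
If not, along a subsequence there are $s_k<s_k'$ such that
\[
\lambda_k(s_k')-\lambda_k(s_k)\to0,\qquad\epsilon_ks_k\to t<\infty,\qquad z_k(s_k)\to y,\qquad z_k(s_k')\to y'\ne y .
\]
Since $E_t$ is at most countable, there is a sphere $\Sigma$ with center $y$ and radius in $(0,\|y'-y\|)$ that does not meet $E_t$. For large $k$ choose $\sigma_k\in(s_k,s_k')$ with $z_k(\sigma_k)\in\Sigma$. Then $\epsilon_k\sigma_k\to t$. As $y'\notin\Sigma$, Lemma~\ref{lem:bounds} gives $s_k'-\sigma_k\ge\delta$ for some $\delta>0$ and all large $k$. Lemma~\ref{lem:frozen} now provides an orbit $w=(v,\dot v)$ with $w(0)\in\Sigma$ and
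\[
\int_0^\delta\|\dot v\|_B^2\le\lim_{k\to\infty}\bigl(\lambda_k(s_k')-\lambda_k(s_k)\bigr)=0 .
\]
Hence $v$ is a constant solution of \eqref{frozen} on $[0,\delta]$, and $w(0)\in E_t$. This contradicts the choice of $\Sigma$.
\end{proof}

By the theorems of Arzel\`a--Ascoli and Helly, we may pass to a subsequence, fixed from now on, such that
\[
(\tau_k,Z_k)\to(\tau,Z)\ \text{ locally uniformly},\qquad D_k(t/\epsilon_k)\to m(t)\ \text{ for every }t\ge0 .
\]
Here $\tau$ and $Z$ are continuous, $\tau$ and $m$ are nondecreasing, and $m(0)=0$. Set $\ell(t):=t+m(t)$. Taking $s=t/\epsilon_k$ in \eqref{param}, we obtain
\begin{equation}\label{pointwise}
\tau(\ell(t))=t,\qquad(u_k(t),\epsilon_k\dot u_k(t))\to Z(\ell(t))\qquad\text{for every }t\ge0 .
\end{equation}
We let $u(t)$ be the first component of $Z(\ell(t))$. Since $\tau$ is continuous and nondecreasing, the first identity in \eqref{pointwise} shows that
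\[
I_t:=\tau^{-1}(\{t\})=[\ell_-(t),\ell_+(t)] .
\]
Next, evaluate \eqref{energy} at $s=\lambda_k^{-1}(\lambda)$, where $D_k(s)=\lambda-\tau_k(\lambda)$. The last term tends to zero, because $\dot v_k$ is bounded in $L^2$. By dominated convergence,
\begin{equation}\label{limenergy}
H_t(Z(\lambda))+\lambda-t=H_0(Z(0))+\int_0^t\partial_rF_r(u(r))\dd r\qquad\text{for all }t\ge0,\ \lambda\in I_t .
\end{equation}

On $I_t$ the curve $Z$ runs along orbits of the frozen equation, in the following sense.

\begin{lem}\label{lem:orbit}
Let $\lambda\in I_t$. There are an interval $S$ and a continuous nondecreasing function $\theta:S\to I_t$, taking the value $\lambda$, such that $Z\circ\theta$ is an orbit of \eqref{frozen}. Moreover $Z(\sup\theta)\in E_t$, and one of the following holds:
\begin{enumerate}
\item[\rm(a)] $S=\R$ and $Z(\inf\theta)\in E_t$;
\item[\rm(b)] $S=[0,\infty)$, $t=0$ and $\theta(0)=0$.
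\end{enumerate}
\end{lem}

\begin{proof}
Let $s_k:=\lambda_k^{-1}(\lambda)$, so that $\epsilon_ks_k=\tau_k(\lambda)\to t$. Along a subsequence, either $s_k\to\infty$ or $s_k$ converges. In the first case put $\sigma_k:=s_k$ and $S:=\R$. In the second case $t=0$, and we put $\sigma_k:=0$ and $S:=[0,\infty)$.

By Lemma~\ref{lem:frozen} we may suppose that $z_k(\sigma_k+\cdot)$ converges to an orbit $w$, locally uniformly on $S$. Then
\[
\lambda_k(\sigma_k+s)=\lambda_k(\sigma_k)+\epsilon_ks+\int_0^s\|\dot v_k(\sigma_k+\cdot)\|_B^2
\]
converges locally uniformly to a continuous nondecreasing function $\theta(s)$, since $\lambda_k(\sigma_k)$ equals $\lambda$ in the first case and $0$ in the second. This function takes the value $\lambda$ at $s=\lim_k(s_k-\sigma_k)$. Passing to the limit in \eqref{param} at $\sigma_k+s$ gives $\tau\circ\theta=t$ and $Z\circ\theta=w$. So $\theta$ has values in the compact interval $I_t$, and $w(+\infty)=Z(\sup\theta)$. If $S=\R$, also $w(-\infty)=Z(\inf\theta)$. Being limits of an orbit, these points lie in $E_t$.
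\end{proof}

\begin{thm}[Compactness]\label{thm:comp}
Along the subsequence fixed above, $u_k(t)\to u(t)$ for every $t\ge0$. The function $u$ is regulated, and
\[
Z(\ell_+(t))=(u_+(t),0)\in E_t\ \text{ for }t\ge0,\qquad Z(\ell_-(t))=(u_-(t),0)\in E_t\ \text{ for }t>0 .
\]
\end{thm}

\begin{proof}
The convergence is \eqref{pointwise}. Since $Z$ is continuous and $\ell$ is monotone, $u_\pm(t)$ exists and is the first component of $Z(\ell_\pm(t))$. In Lemma~\ref{lem:orbit}, the choice $\lambda=\ell_+(t)$ forces $\sup\theta=\ell_+(t)$. For $t>0$, the choice $\lambda=\ell_-(t)$ forces case (a), with $\inf\theta=\ell_-(t)$.
\end{proof}

\section{Energy balance}\label{sec:bal}

From now on we also suppose that $\dot v_k(0)=\epsilon_k\dot u_k(0)\to0$. Then $Z(0)=(u(0),0)$, so $Z(\ell_\pm(t))=(u_\pm(t),0)$ for every $t\ge0$. At $\lambda=\ell_\pm(t)$, identity \eqref{limenergy} becomes
\begin{equation}\label{balm}
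F_t(u_\pm(t))+m_\pm(t)=F_0(u(0))+\int_0^t\partial_rF_r(u(r))\dd r .
\end{equation}
In particular,
\begin{equation}\label{drop}
F_t(u_-(t))-F_t(u_+(t))=m_+(t)-m_-(t).
\end{equation}
Also, $u$ is continuous wherever $m$ is. Hence $J:=\{t:u_-(t)\ne u_+(t)\}$ is the set of discontinuities of both $u$ and $m$, and it is at most countable.

To obtain \eqref{introbal} we must show that $m$ grows only by jumps, and that each jump equals the cost.

\begin{prop}\label{prop:atomic}
If {\rm(F6)} and {\rm(F3')} hold, then for $0\le t_1\le t_2\le T$
\[
m_+(t_2)-m_-(t_1)=\sum_{r\in J\cap[t_1,t_2]}\bigl(m_+(r)-m_-(r)\bigr).
\]
\end{prop}

\begin{proof}
Fix $t\in[0,T)$, and put $a:=u_+(t)$ and $b_h:=u_+(t+h)$. Then $b_h\to a$ as $h\downarrow0$. By \eqref{balm},
\[
0\le m_+(t+h)-m_+(t)=F_t(a)-F_t(b_h)+\int_t^{t+h}\bigl(\partial_rF_r(u(r))-\partial_rF_r(b_h)\bigr)\dd r .
\]
The integral is $o(h)$ by (F0). Since $a\in\cC(t)$ and $b_h\in\cC(t+h)$, conditions (F6) and (F3') give, for every $\eta>0$ and all sufficiently small $h$,
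\[
F_t(a)-F_t(b_h)\le\eta\|\nabla F_t(b_h)\|=\eta\|\nabla F_t(b_h)-\nabla F_{t+h}(b_h)\|\le\eta Kh,
\]
with $K$ independent of $\eta$ and $h$. Thus $m_+(t+h)-m_+(t)=o(h)$.

The function $m^c(t):=m_+(t)-\sum_{r\in J\cap[0,t]}(m_+(r)-m_-(r))$ is continuous and nondecreasing, and its increments do not exceed those of $m_+$. So its right derivative vanishes at every point of $[0,T)$. Therefore $m^c$ is constant on $[0,T]$, which gives the assertion.
\end{proof}

\subsection{The energy-dissipation cost}

\begin{defn}[\cite{SS}]
A curve is \emph{admissible} from $a\in X$ to $b\in X$ if, for some $N\in\N$, it belongs to $W^{2,2}([-N,N];X)$ and satisfies $v(-N)=a$, $v(N)=b$ and $\dot v(\pm N)=0$. The \emph{cost} is
\begin{equation}\label{cost}
c_t(a,b):=\inf\frac12\int_{-N}^N\Bigl(\|\nabla F_t(v)+A\ddot v\|_{B^{-1}}^2+\|\dot v\|_B^2\Bigr)\dd s ,
\end{equation}
where the infimum runs over all such $N$ and $v$.
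\end{defn}

The integrand equals $\|\cR_t[v]\|_{B^{-1}}^2-2\frac{\mathrm d}{\mathrm ds}H_t(v,\dot v)$. Hence
\begin{equation}\label{square}
c_t(a,b)=F_t(a)-F_t(b)+\inf\frac12\int_{-N}^N\|\cR_t[v]\|_{B^{-1}}^2\dd s .
\end{equation}
So the cost equals the energy drop exactly when there are admissible curves whose residual $\cR_t[v]$ tends to zero in $L^2$. We shall build them from chains.

\begin{defn}\label{def:chain}
Let $a\in X$ and $b\in\cC(t)$, with $a\ne b$. A \emph{chain} from $a$ to $b$ at time $t$ consists of distinct points $a=a_0,a_1,\dots,a_n=b$, with $a_1,\dots,a_n\in\cC(t)$, and of orbits $w^1,\dots,w^n$ of \eqref{frozen}, defined on $\R$, such that
\[
w^i(-\infty)=(a_{i-1},0),\qquad w^i(+\infty)=(a_i,0).
\]
If $a\notin\cC(t)$, the first orbit is instead defined on $[0,\infty)$ and starts from $w^1(0)=(a,0)$.
\end{defn}

For the jumps of $u$, the last case can occur only at $t=0$.

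\begin{prop}\label{prop:chain}
For every $t\in J$ there is a chain from $u_-(t)$ to $u_+(t)$ at time $t$. Its orbits, together with the points $(a_i,0)$, cover $Z(I_t)$.
\end{prop}

\begin{proof}
By \eqref{limenergy}, $H_t\circ Z$ is strictly decreasing on $I_t$. So $Z$ is injective on $I_t$, and only finitely many $\lambda\in I_t$ satisfy $Z(\lambda)\in E_t$. List them, together with $\ell_-(t)$, as
\[
\ell_-(t)=\alpha_0<\alpha_1<\dots<\alpha_n=\ell_+(t).
\]
Then $Z(\alpha_i)=(a_i,0)$, where the $a_i$ are distinct, $a_0=u_-(t)$ and $a_n=u_+(t)$.

Fix $i\ge1$ and apply Lemma~\ref{lem:orbit} to some $\lambda\in(\alpha_{i-1},\alpha_i)$. Both $\inf\theta$ and $\sup\theta$ are among the $\alpha_j$, so $\inf\theta\le\alpha_{i-1}$ and $\sup\theta\ge\alpha_i$. The curve
\[
w^i:=Z\circ\min\bigl\{\max\{\theta,\alpha_{i-1}\},\alpha_i\bigr\}
\]
therefore runs from $(a_{i-1},0)$ to $(a_i,0)$ and covers $Z((\alpha_{i-1},\alpha_i))$. It is still an orbit. Indeed, the truncation can only replace the part of $Z\circ\theta$ before or after a visit to an equilibrium by rest at that equilibrium.

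If $a_{i-1}\in\cC(t)$ and $S=[0,\infty)$, we extend $w^i$ to $\R$ by the constant $(a_{i-1},0)$. If $a_{i-1}\notin\cC(t)$, then $i=1$ and $Z(\inf\theta)\notin E_t$. So case (b) of the lemma holds and $w^1(0)=(a_0,0)$, as required.
\end{proof}

\begin{lem}\label{lem:cut}
If there is a chain from $a$ to $b$ at time $t$, then $c_t(a,b)=F_t(a)-F_t(b)$.
\end{lem}

\begin{proof}
Write $w^i=(v^i,\dot v^i)$. Take $\chi\in C^\infty(\R)$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. For $L\in\N$ set
\[
v_L^i(s):=\begin{cases}
a_{i-1}+\chi(-s-L)\,(v^i(s)-a_{i-1}),&-L-1\le s\le0,\\
a_i+\chi(s-L)\,(v^i(s)-a_i),&0\le s\le L+1,
\end{cases}
\]
omitting the first line when $i=1$ and $a\notin\cC(t)$. This curve goes from $a_{i-1}$ to $a_i$, has zero velocity at both ends, and has zero residual for $|s|\le L$.

As $L\to\infty$, the functions $v^i-a_i$ and $\dot v^i$ tend to zero uniformly on $[L,L+1]$, and by \eqref{frozen} so does $\ddot v^i$. Since $\nabla F_t(a_i)=0$, the residual of $v^i_L$ tends to zero uniformly on this interval. The same holds on $[-L-1,-L]$.

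Now run through $v_L^1,\dots,v_L^n$ in succession, and rest at $b$ until the total duration is an even integer. After a translation this is an admissible curve from $a$ to $b$, and its residual tends to zero in $L^2$. We conclude by \eqref{square}.
\end{proof}

We can now state the main theorem. Recall that solutions are continued beyond $T$ with the energy $F_T$; this serves only to define $u_+(T)$.

\begin{thm}\label{thm:main}
Assume {\rm(F0)--(F2)}, {\rm(F5)}, {\rm(F6)} and {\rm(F3')}. Let $u_\epsilon$ solve \eqref{main}, with $u_\epsilon(0)$ bounded and $\epsilon\dot u_\epsilon(0)\to0$. Then every sequence $\epsilon_k\to0$ has a subsequence along which $u_{\epsilon_k}$ converges at every time to a function $u$ with the following properties:
\begin{enumerate}
\item[\rm(i)] $u$ is regulated;
\item[\rm(ii)] $\nabla F_t(u_+(t))=0$ for $t\in[0,T]$, and $\nabla F_t(u_-(t))=0$ for $t\in(0,T]$;
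\item[\rm(iii)] for all $0\le t_1\le t_2\le T$,
\[
F_{t_2}(u_+(t_2))+\sum_{r\in J\cap[t_1,t_2]}c_r(u_-(r),u_+(r))=F_{t_1}(u_-(t_1))+\int_{t_1}^{t_2}\partial_rF_r(u(r))\dd r ;
\]
\item[\rm(iv)] for every $t\in J$ there is a chain from $u_-(t)$ to $u_+(t)$, and
\[
c_t(u_-(t),u_+(t))=F_t(u_-(t))-F_t(u_+(t))>0 .
\]
\end{enumerate}
Conditions {\rm(F6)} and {\rm(F3')} are needed only for {\rm(iii)}.
\end{thm}

\begin{proof}
The curves $v_k(s):=u_{\epsilon_k}(\epsilon_ks)$ form an approximating sequence with $g_k=0$ and $\dot v_k(0)\to0$. Theorem~\ref{thm:comp} gives the convergence, (i) and (ii). Proposition~\ref{prop:chain}, Lemma~\ref{lem:cut} and \eqref{drop} give (iv), and show that $m_+(r)-m_-(r)=c_r(u_-(r),u_+(r))$ for $r\in J$. For (iii), subtract \eqref{balm} at $t_1$ with the sign $-$ from \eqref{balm} at $t_2$ with the sign $+$, and use Proposition~\ref{prop:atomic}.
\end{proof}

\subsection{Behavior at jump points}

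Statement (iv) already describes the jumps of $u$. The corresponding result of \cite{SS} (Theorem 5.13 and Remark 5.14 there) applies to points whose cost equals their energy gap, whether or not they arise from a limit evolution. It follows at once, because we have allowed a forcing term.

\begin{thm}\label{thm:jump}
Assume {\rm(F0)--(F2)} and {\rm(F5)}. Let $t\in[0,T]$, $a\in X$ and $b\in\cC(t)$, with $a\ne b$. Then $c_t(a,b)=F_t(a)-F_t(b)$ if and only if there is a chain from $a$ to $b$ at time $t$.
\end{thm}

\begin{proof}
One implication is Lemma~\ref{lem:cut}. Conversely, if the equality holds, \eqref{square} provides admissible curves $v_k$ from $a$ to $b$ with $\cR_t[v_k]\to0$ in $L^2$. Translate their domains to $[0,2N_k]$, extend them by $b$ to $[0,\infty)$, and put $\epsilon_k:=1/(kN_k)$. This is an approximating sequence with $\dot v_k(0)=0$ for the time-independent energy $F_t$, which satisfies the standing assumptions by \eqref{coercive}. We have $u_k(0)=a$, and $u_k(r)=b$ for $r\ge2/k$. So the limit jumps from $a$ to $b$ at time $0$, and Proposition~\ref{prop:chain} gives the chain.
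\end{proof}

\section{Appendix}

We examine the convention $u_+(T)=u(T)$ of \cite{SS}. With it, the energy balance remains true provided that no kinetic energy is left at the final time.

\begin{prop}
In Theorem~\ref{thm:main}, suppose that $\epsilon_k\dot u_{\epsilon_k}(T)\to0$. Then {\rm(iii)} also holds with $u(T)$ in place of $u_+(T)$, both in the formula and in the definition of $J$.
\end{prop}

\begin{proof}
By (iii) and (iv), it suffices to prove $c_T(u_-(T),u(T))=F_T(u_-(T))-F_T(u(T))$ when $u(T)\ne u_-(T)$. By \eqref{pointwise}, $(u(T),0)\in Z(I_T)$. So this point is one of the $(a_i,0)$, or lies on one of the orbits, of the chain in Proposition~\ref{prop:chain}. Stop the curves in the proof of Lemma~\ref{lem:cut} at this point, and adjust their duration by resting at the critical point $u_-(T)$ at the start. Then \eqref{square} gives the equality.
\end{proof}

In general, neither (ii) nor (iii) survives the replacement.

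\begin{exa}
Let $X=\R$, $A=B=1$ and $F_t(x)=F(x)=\frac14(x^2-1)^2$. All the assumptions of \cite{SS} hold. The origin is a hyperbolic saddle for $\ddot v+\dot v=v-v^3$. By the unstable manifold theorem, the nonconstant orbits that tend to it at $-\infty$ are the translates of $\pm(\varphi,\dot\varphi)$, for a solution $\varphi$ with $0<\varphi<1$ and $\dot\varphi>0$ on $(-\infty,0]$.

Put $h_0:=H(\varphi(0),\dot\varphi(0))$, so that $h_0<F(0)$. Choose $s_0<0$ such that $b:=\varphi(s_0)$ satisfies $F(b)>h_0$. The functions
\[
u_\epsilon(t):=\varphi\Bigl(s_0+\frac{t-T}{\epsilon}\Bigr)
\]
solve \eqref{main}, with $u_\epsilon(0)\to0$ and $\epsilon\dot u_\epsilon(0)\to0$. Their limit is $u=0$ on $[0,T)$, while $u(T)=b\in(0,1)$ is not a critical point. Thus (ii) fails if $u_+(T)$ means $u(T)$.

With the same convention, (iii) for $t_1=t_2=T$ would say that $c_T(0,b)=F(0)-F(b)$. Suppose this holds. Repeat the construction in the proof of Theorem~\ref{thm:jump}, extending $v_k$ beyond $2N_k$ by an exact solution instead of a constant. At the bounded parameters $\lambda_k(2N_k)$ we have $\tau_k=2/k$ and $Z_k=(b,0)$. Hence $(b,0)\in Z(I_0)$, and by Proposition~\ref{prop:chain} this point lies on a chain starting from $0$. The other critical points $\pm1$ are global minimizers, so the chain is a single orbit $\pm(\varphi,\dot\varphi)$. But this orbit misses $(b,0)$: its velocity is nonzero for $s\le0$, and its energy is at most $h_0<F(b)$ for $s\ge0$. Thus (iii) fails too.
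\end{exa}

\begin{thebibliography}{99}

\bibitem{AM} A. Abbondandolo, P. Majer, A Morse complex for infinite dimensional manifolds, Part I, \emph{Adv. Math.} 197 (2005), 321--410.

\bibitem{Ag} V. Agostiniani, Second order approximations of quasistatic evolution problems in finite dimension, \emph{Discrete Contin. Dyn. Syst.} 32 (2012), 1125--1167.

\bibitem{AR} V. Agostiniani, R. Rossi, Singular vanishing-viscosity limits of gradient flows: the finite-dimensional case, \emph{J. Differential Equations} 263 (2017), 7815--7855.

\bibitem{ARS} V. Agostiniani, R. Rossi, G. Savar\'e, Singularly perturbed gradient flows and evolution of critical points in infinite dimensions, arXiv:2603.17458 (2026).

\bibitem{AFKS} S. Almi, M. Fornasier, J. Klemenc, A. Scagliotti, Balanced quasistatic evolutions of critical points in metric spaces, arXiv:2506.09812 (2025).

\bibitem{EM} M. A. Efendiev, A. Mielke, On the rate-independent limit of systems with dry friction and small viscosity, \emph{J. Convex Anal.} 13 (2006), 151--167.

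\bibitem{HJ} A. Haraux, M. A. Jendoubi, \emph{The Convergence Problem for Dissipative Autonomous Systems: Classical Methods and Recent Advances}, Springer, 2015.

\bibitem{MRS} A. Mielke, R. Rossi, G. Savar\'e, BV solutions and viscosity approximations of rate-independent systems, \emph{ESAIM Control Optim. Calc. Var.} 18 (2012), 36--80.

\bibitem{RSS} F. Riva, G. Scilla, F. Solombrino, The notions of Inertial Balanced Viscosity and Inertial Virtual Viscosity solution for rate-independent systems, arXiv:2109.01562 (2021).

\bibitem{SS18} G. Scilla, F. Solombrino, Multiscale analysis of singularly perturbed finite dimensional gradient flows: the minimizing movement approach, \emph{Nonlinearity} 31 (2018); arXiv:1712.06182.

\bibitem{SS} G. Scilla, F. Solombrino, A variational approach to the quasistatic limit of viscous dynamic evolutions in finite dimension, \emph{J. Differential Equations} 267 (2019), 6216--6264; arXiv:1805.11389. Our numbering and comments refer to the arXiv text.

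\bibitem{Za} C. Zanini, Singular perturbations of finite dimensional gradient flows, \emph{Discrete Contin. Dyn. Syst.} 18 (2007), 657--675.

\end{thebibliography}

\end{document}
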